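\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bH}{b\mathcal{H}}
\newcommand{\cc}{\curvearrowright}
\newcommand{\ep}{\epsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\cont}{\mathfrak{c}}

\title[Weak Containment and the Bohr Compactification]{Weak Containment and Embeddings of Bohr Compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

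\begin{abstract}
Chase, Hann-Caruthers and Tamuz showed that the Bohr compactification of an orthogonal representation of a finitely generated group detects weak containment of the trivial representation. We extend this to arbitrary pairs of representations of a countable group: one Bohr compactification embeds equivariantly in another, as an abstract group, exactly when weak containment holds up to constants. Taking dilations into account, we characterize weak containment itself. The same authors conjectured a characterization by continuous embeddings. We show that both of its implications fail, and that for a finitely generated linear or solvable group the forward implication holds if and only if the group is virtually abelian. For the irreducible representations of virtually polycyclic groups we determine when continuous embeddings exist, and classify the representations up to additive conjugacy. We also show that the regular representation of the free group is additively conjugate to an irreducible one.
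\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a countable group, and let $G \cc^\pi \cH$ be an orthogonal representation on a separable real Hilbert space. The \emph{Bohr compactification} $\bH$ is the compact group of all additive maps $\cH \to \T = \R/\Z$, continuous or not, and $G$ acts on it by $[g\varphi](v) = \varphi(\pi_g^{-1}v)$. This action was introduced by Chase, Hann-Caruthers and Tamuz \cite{CHT}. It determines $\pi$ exactly up to \emph{additive conjugacy}, that is, up to an equivariant additive bijection.

The main theorem of \cite{CHT} says that, for finitely generated $G$, there is a nonzero fixed point in $\bH$ if and only if $\pi$ weakly contains the trivial representation. It is a relative of older results on discontinuous invariant linear forms (see, e.g., \cite{Rosenblatt,Saeki}). Conjecture 6 of \cite{CHT} proposes an extension: an irreducible representation $G \cc^{\pi'} \cH'$ should be weakly contained in $\pi$ if and only if $\bH'$ is conjugate to a closed invariant subgroup of $\bH$.

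In this paper we extend the theorem from the trivial representation to all representations, and we settle the conjecture. By an \emph{embedding} $\bH' \to \bH$ we mean an injective $G$-equivariant group homomorphism, which is not assumed to be continuous. The conjecture thus concerns continuous embeddings. The relevant relation between representations turns out to be the following one.

\begin{definition}
Let $\kk$ be a subfield of $\R$. We say that $\pi$ \emph{dominates $\pi'$ over $\kk$} if, whenever $A,B$ are matrices over $\kk G$ with $n$ columns and there is a constant $C$ with
\[
 \|\pi(A)v\| \le C\|\pi(B)v\| \quad\text{for all } v \in \cH^n,
\]
the same inequality holds for $\pi'$, possibly with another constant. When $\kk = \Q$ we simply say that $\pi$ \emph{dominates} $\pi'$.
\end{definition}

If the constant is not allowed to change, this is weak containment (Claim~\ref{clm:weak}).

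\subsection{Main results}
Throughout, $G$ is countable and Hilbert spaces are nonzero and separable. Unitary representations are regarded as orthogonal ones, and irreducibility and containment are meant over $\R$.

\begin{theorem}\label{thm:main}
For any two representations $G \cc^\pi \cH$ and $G \cc^{\pi'} \cH'$ the following are equivalent.
\begin{enumerate}
\item $\pi$ dominates $\pi'$.
\item There is an embedding $\bH' \to \bH$.
\item There are a closed invariant subgroup $K \subseteq \bH$ and a continuous equivariant homomorphism $K \to \bH'$ that has an equivariant homomorphism as a right inverse.
\end{enumerate}
In particular, these hold whenever $\pi$ weakly contains $\pi'$.
\end{theorem}

The case of trivial $\pi'$ gives the theorem of \cite{CHT}, without finite generation (see \S\ref{sec:main}). Weak containment itself is recovered from the \emph{dilations} $[t\varphi](v) = \varphi(tv)$, $t \in \R$.

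\begin{theorem}\label{thm:weak}
$\pi$ weakly contains $\pi'$ if and only if for every $t \in \R$ there is an embedding $\bH' \to \bH$ that commutes with dilation by $t$. In that case a single embedding can be chosen for any countable set of dilations.

On the other hand, the free group $F_2$ has a representation $\pi$ that weakly contains an irreducible $\pi'$, and for which no embedding commutes with all dilations.
\end{theorem}

To describe when there is a continuous embedding, we single out two classes of representations in \S\ref{sec:tame}. The \emph{tame} ones satisfy a descending chain condition; they include all finite dimensional representations, and the regular representation of $F_2$. The \emph{rigid} ones are irreducible representations that violate this condition in a specific way.

\begin{theorem}\label{thm:closed}
Let $G \cc^\pi \cH$ and $G \cc^{\pi'} \cH'$ be representations.
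\begin{enumerate}
\item If $\pi'$ is tame, then there is a continuous embedding $\bH' \to \bH$ if and only if $\pi$ dominates $\pi'$.
\item If $\pi'$ is rigid, then there is a continuous embedding $\bH' \to \bH$ if and only if $\pi$ contains $\pi'$.
\item If $G$ is virtually polycyclic, then every irreducible representation of $G$ is tame or rigid.
\end{enumerate}
\end{theorem}

A continuous embedding does not force weak containment, for a simple reason: the representations of $\Z$ on the plane by rotations through $2\pi/5$ and $4\pi/5$ are additive conjugates \cite[\S5]{CHT}. The substantial half of the conjecture is the forward implication. By Theorem~\ref{thm:closed} it holds for every tame $\pi'$. Nevertheless, it fails for most familiar groups.

\begin{theorem}\label{thm:groups}
Let $G$ be finitely generated, and either virtually solvable or containing $F_2$. The following are equivalent.
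\begin{enumerate}
\item Whenever $\pi$ weakly contains an irreducible $\pi'$, there is a continuous embedding $\bH' \to \bH$.
\item $G$ is virtually abelian.
\end{enumerate}
\end{theorem}

By the Tits alternative \cite{Tits}, this covers all finitely generated linear groups.

\subsection{Proof sketch}
For Theorem~\ref{thm:main} we use Baire category to find continuum many vectors in $\cH$ that satisfy only those linear solvability conditions that all vectors satisfy. We map them arbitrarily onto $\cH'$. Domination then makes $\cH'$ a pure submodule of a quotient of $\cH$, and we dualize.

When $\pi'$ is tame, the map can be extended to all of $\cH$, one vector at a time. The algebraic framework here is that of purity and algebraic compactness \cite{Prest}. The analytic step is the abstract Mittag-Leffler argument, as in \cite{Allan,Palamodov}. When $\pi'$ is rigid, a gliding hump argument shows that all additive intertwiners into $\cH'$ are continuous. This adapts to additive maps the stability lemma of automatic continuity theory (see \cite{JS,Sinclair}).

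\subsection{Open questions and additional results}
In \cite{CHT} the irreducible representations of $\Z$ are classified up to additive conjugacy. The authors leave other groups open, and ask which properties are additive conjugacy invariants. In \S\ref{sec:classification} we classify the tame representations of every countable group, and hence the irreducible representations of all virtually polycyclic groups. We also obtain the following.

\begin{proposition}\label{prop:free}
The regular representation of $F_2$ is additively conjugate to an irreducible unitary representation in which a generator has an eigenvector. Hence neither irreducibility nor mixing is an additive conjugacy invariant.
\end{proposition}

We do not know whether Theorem~\ref{thm:groups} holds for all finitely generated groups. Nor do we know whether, for general $G$, additively conjugate irreducible representations that are not tame must be conjugate.

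\section{Definitions}

\subsection{Modules and weak containment}
We usually write $av$ for $\pi(a)v$. The involution of $\R G$ is given by $g^* = g^{-1}$, and $\bH$ is an $\R G$-module under $[a\varphi](v) = \varphi(a^*v)$. An equivariant additive map between $\R G$-modules is automatically $\Q G$-linear. If it commutes with multiplication by $t \in \R$, then it is $\Q(t)G$-linear. By Pontryagin duality, continuous embeddings $\bH' \to \bH$ correspond to equivariant additive surjections $\cH \to \cH'$.

Recall that $\pi$ \emph{weakly contains} $\pi'$ if each function $g \mapsto \lan gv',v'\ran$ with $v' \in \cH'$ is a pointwise limit of finite sums of such functions for $\pi$. By the bipolar theorem, this says that $\pi(a) \ge 0$ implies $\pi'(a) \ge 0$ for self-adjoint $a \in \R G$. Equivalently, $\|\pi'(a)\| \le \|\pi(a)\|$ for all $a \in \R G$.

\subsection{Definable subspaces}
Let $\kk \subseteq \R$ be a countable field. A \emph{formula} in $n$ variables is a pair $\theta = (A,B)$ of matrices over $\kk G$, of sizes $m \times n$ and $m \times l$. For a $\kk G$-module $M$ we put
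\[
 \theta(M) = \{x \in M^n : Ax = By \text{ for some } y \in M^l\}.
\]
These are the positive primitive formulas of \cite{Prest}. There are countably many, and they are closed under conjunction, existential quantification and linear substitution.

We call $\theta(\cH)$ a \emph{definable subspace}. It is the image of the closed subspace
\[
 Z_\theta = \{(x,y) \in \cH^{n+l} : Ax = By\}
\]
under the projection $(x,y) \mapsto x$. With the quotient norm it is therefore a separable Hilbert space. Its closed balls are weakly compact, so it is an $F_\sigma$ subset of $\cH^n$.

Douglas' lemma \cite{Douglas} states that the range of a bounded operator $A$ lies in the range of a bounded operator $B$ if and only if $AA^* \le CBB^*$ for some $C$. Hence $\pi$ dominates $\pi'$ over $\kk$ if and only if, for every formula $\theta$,
\begin{equation}\label{eq:dom}
 \theta(\cH) = \cH^n \quad\Longrightarrow\quad \theta(\cH') = (\cH')^n.
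\end{equation}

A map $f$ from a subset $X \subseteq \cH$ to $\cH'$ is \emph{admissible} if $x \in \theta(\cH)$ implies $f(x) \in \theta(\cH')$, for every formula $\theta$ and every tuple $x$ from $X$. An admissible map defined on all of $\cH$ is additive and equivariant.

\subsection{Tame and rigid representations}\label{sec:tame}
From now on $\kk = \Q$, unless another field is specified.

\begin{definition}
A representation is \emph{tame} if, for every $r$ and every decreasing sequence of definable subspaces of $\cH^r$, the sequence of closures is eventually constant.

A representation is \emph{rigid} if it is irreducible and there are $a_1,a_2,\ldots \in \Q G$ such that the kernels of the operators $a_n \cdots a_1$ are strictly increasing.
\end{definition}

Finite dimensional representations are tame. Rigid ones are not, since the closures of the ranges of $(a_n \cdots a_1)^*$ strictly decrease.

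\section{General properties of tame and rigid representations}

\begin{lemma}\label{lem:ML}
Let $\pi$ be tame, let $D_0 \supseteq D_1 \supseteq \cdots$ be definable subspaces of $\cH^r$, and let $E = \bigcap_n D_n$.
\begin{enumerate}
\item Every decreasing sequence of cosets $x_n + D_n$ has nonempty intersection.
\item Every definable subspace that contains $E$ contains some $D_n$.
\end{enumerate}
Conversely, a representation for which (1) always holds is tame. In particular, tameness is an additive conjugacy invariant.
\end{lemma}

\begin{proof}
Write $D_n = \theta_n(\cH)$, with quotient norm $\|\cdot\|_n$. The inclusions $D_{n+1} \to D_n$ are bounded, by the closed graph theorem. For fixed $n$, the preimages in $Z_{\theta_n}$ of the spaces $D_m$, $m \ge n$, are definable, so their closures stabilize. Hence the $\|\cdot\|_n$-closures of the $D_m$ stabilize. Passing to a subsequence, we may assume that $D_{n+1}$ lies in the $\|\cdot\|_n$-closure of $D_m$ for all $m > n$.

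Fix $\delta > 0$ and any $y_1 \in x_1 + D_1$. Suppose $y_n \in x_n + D_n$ has been chosen. Then $x_{n+1} - y_n \in D_n$ is a $\|\cdot\|_{n-1}$-limit of elements of $D_{n+1}$. So there is $y_{n+1} \in x_{n+1} + D_{n+1}$ with
\[
 \|y_{n+1} - y_n\|_j \le 2^{-n}\delta \quad\text{for all } j < n.
\]
For each $j \ge 1$ the series $\sum_{n \ge j}(y_{n+1} - y_n)$ converges in $D_j$. Thus $y = \lim y_n$ lies in every $x_j + D_j$, which proves (1). Also $\|y - y_1\|_0 \le \delta$.

Taking all $x_n = 0$, we see that $D_1$ lies in the $\|\cdot\|_0$-closure of $E$. Likewise $D_{n+1}$ lies in the $\|\cdot\|_n$-closure of $E$. With all the norms $\|\cdot\|_n$, the space $E$ is a separable Fr\'echet space. If $D \supseteq E$ is definable, the closed graph theorem gives $n$ and $C$ with $\|x\|_D \le C\|x\|_n$ on $E$. Since $D$ is complete, it contains $D_{n+1}$. This proves (2).

For the converse, suppose the closures of the $D_n$ strictly decrease. Choose unit vectors $w_n$ orthogonal to $D_{n+1}$ but not to $D_n$, and then $d_n \in D_n$ with $\lan d_0 + \dots + d_n, w_n\ran \ge n$. The cosets $d_0 + \dots + d_n + D_{n+1}$ decrease, and the $n$th consists of vectors of norm at least $n$. So their intersection is empty.
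\end{proof}

Let $f \colon X \to \cH'$ be admissible. For a formula $\theta$ in $1+n$ variables and $x \in X^n$, put
\[
 C_{\theta,x} = \{w \in \cH' : (w,f(x)) \in \theta(\cH')\}.
\]
This is empty or a coset of $\theta^0(\cH')$, where $\theta^0$ is obtained from $\theta$ by setting the last $n$ variables to zero.

\begin{lemma}\label{lem:extend}
Let $\pi'$ be tame, let $f \colon X \to \cH'$ be admissible, and let $v \in \cH \setminus X$. The family $\{C_{\theta,x} : (v,x) \in \theta(\cH)\}$ has nonempty intersection, equal to that of a decreasing sequence of its members. Sending $v$ to any point of this intersection gives an admissible extension of $f$.
\end{lemma}

\begin{proof}
Each member is nonempty, by admissibility applied to the formula $\exists w\, \theta(w,\cdot)$. The family is closed under finite intersections. So it contains at most one coset of each definable subspace, and is therefore countable. It thus has a cofinal decreasing sequence, to which Lemma~\ref{lem:ML} applies. The last assertion is the definition of admissibility.
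\end{proof}

\begin{proposition}\label{prop:rigid}
If $\pi'$ is rigid and $\pi$ is arbitrary, then every equivariant additive map $T \colon \cH \to \cH'$ is linear and bounded.
\end{proposition}

\begin{proof}
The graph of $T$ is a rational subspace, so its closure $\Gamma$ is a real subspace. The space $W = \{w : (0,w) \in \Gamma\}$ is closed and invariant. If $W = 0$, then $\Gamma$ is the graph of $T$, and we are done by the closed graph theorem. Otherwise $W = \cH'$. Then for each $w \ne 0$ the function $v \mapsto \lan Tv,w\ran$ is unbounded above on every neighborhood of $0$.

Let $(a_n)$ witness rigidity, and put $b_n = a_1^* \cdots a_n^*$. Choose unit vectors $w_n \in \cH'$ with $b_{n+1}^*w_n = 0$ and $b_n^*w_n \ne 0$. We can inductively choose $v_n \in \cH$ so that
\[
 \sum_{i \le n} \lan Tv_i, b_i^*w_n\ran \ge n,
\]
and so that $v_n$ and all the vectors $a_j^* \cdots a_n^*v_n$, $j \le n$, have norm at most $2^{-n}$. Then $v = \sum_i b_iv_i$ converges, and for each $n$ it has the form $\sum_{i \le n} b_iv_i + b_{n+1}u_n$ with $u_n \in \cH$. As $\lan Tb_{n+1}u_n, w_n\ran = \lan Tu_n, b_{n+1}^*w_n\ran = 0$, we get $\lan Tv,w_n\ran \ge n$ for all $n$. This is impossible.
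\end{proof}

\section{Proofs}

\subsection{Preliminary claims}

\begin{claim}\label{clm:weak}
$\pi$ weakly contains $\pi'$ if and only if it dominates $\pi'$ over $\R$ with no change of constants.
\end{claim}

\begin{proof}
For the ``if'' direction take $B = 1$. Conversely, let $M = C^2B^*B - A^*A$ satisfy $\pi(M) \ge 0$. For every column $b$ over $\R G$ we have $\pi(b^*Mb) \ge 0$, and hence $\pi'(b^*Mb) \ge 0$. Thus $M$ is positive in every cyclic subrepresentation of $\pi'$, and $\pi'$ is a direct sum of these.
\end{proof}

We will use Mycielski's theorem \cite[Theorem 19.1]{Kechris}: given countably many meager subsets of finite powers of a nonempty perfect Polish space, there is a Cantor set in the space whose tuples of distinct points avoid all of them. Note that a proper $F_\sigma$ linear subspace of a Fr\'echet space is meager.

\begin{claim}\label{clm:generic}
If $\pi$ dominates $\pi'$ over a countable field $\kk$, then there is a surjection $f$ from a subset $X \subseteq \cH$ onto $\cH'$ that is admissible for formulas over $\kk G$.
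\end{claim}

\begin{proof}
Let $X \subseteq \cH$ be a Cantor set whose tuples of distinct points avoid all proper definable subspaces, and let $f \colon X \to \cH'$ be any surjection. By substitution, it suffices to check admissibility on tuples $x$ of distinct points. If $x \in \theta(\cH)$ then $\theta(\cH) = \cH^n$, and so $f(x) \in \theta(\cH')$ by \eqref{eq:dom}.
\end{proof}

\subsection{Proof of main theorem}\label{sec:main}
We prove Theorem~\ref{thm:main} over any countable field $\kk \subseteq \R$. That is, domination is over $\kk$, the subgroup $K$ is a $\kk G$-submodule, and all maps are $\kk G$-linear. Write $R = \kk G$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (3) implies (2).

Assume (2), with embedding $\iota$. Suppose that \eqref{eq:dom} fails for $\theta = (A,B)$. Then some character $\varphi' \in (\bH')^m$ of $(\cH')^m$ vanishes on the range of $B$ but not on that of $A$. That is, $B^*\varphi' = 0$ and $A^*\varphi' \ne 0$. The same then holds for $\iota\varphi'$, which contradicts $A\cH^n \subseteq B\cH^l$. This proves (1).

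Assume (1), and take $f \colon X \to \cH'$ from Claim~\ref{clm:generic}. Let $F$ be the free $R$-module on $X$, and let $\alpha \colon F \to \cH$ and $\beta \colon F \to \cH'$ extend the inclusion and $f$, respectively. Put
\[
 P = \cH/\alpha(\ker\beta).
\]
Since $\beta$ is onto, $\alpha$ induces an $R$-linear map $j \colon \cH' \to P$. We claim that for every $m \times l$ matrix $B$ over $R$ and every $v' \in (\cH')^m$,
\begin{equation}\label{eq:pure}
 j(v') \in BP^l \quad\Longrightarrow\quad v' \in B(\cH')^l.
\end{equation}
Indeed, choose $u \in F^m$ with $\beta u = v'$. After adding an element of $(\ker\beta)^m$ to $u$, we may assume that $\alpha u \in B\cH^l$. Write $u = Ax$, with $A$ a matrix over $R$ and $x$ a tuple from $X$. Then $x \in \theta(\cH)$ for $\theta = (A,B)$. By admissibility, $v' = Af(x)$ lies in $B(\cH')^l$.

Let $K \subseteq \bH$ be the annihilator of $\alpha(\ker\beta)$, which is the character group of $P$. The map $K \to \bH'$, $\varphi \mapsto \varphi \circ j$, is continuous and $R$-linear. We construct a right inverse by the usual argument that the dual of a pure embedding splits.

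Let $M$ be the compact $R$-module of all characters of the discrete group $\bH'$, and let $e \colon \cH' \to M$ be evaluation. Consider the following conditions on a function $\Phi \in M^P$, for $p,q \in P$, $a \in R$ and $v' \in \cH'$:
\[
 \Phi(p+q) = \Phi(p) + \Phi(q), \qquad \Phi(ap) = a\Phi(p), \qquad \Phi(jv') = e(v').
\]
Each is closed. Finitely many of them form a system $By = e(v')$, with $v' \in (\cH')^m$, in unknowns $y_i = \Phi(p_i)$. The system $By = j(v')$ has the solution $y_i = p_i$ in $P$. By \eqref{eq:pure} the system $By = v'$ has a solution in $\cH'$, and applying $e$ gives a solution in $M$. By compactness of $M^P$, some $\Phi$ satisfies all the conditions. Now define $\iota \colon \bH' \to K$ by
\[
 [\iota\varphi'](p) = [\Phi(p)](\varphi').
\]
This map is $R$-linear, and $(\iota\varphi') \circ j = \varphi'$. This proves (3).

The last assertion of the theorem follows from Claim~\ref{clm:weak}.
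\end{proof}

Let us spell out the case of the trivial representation. If $\pi$ has almost invariant vectors, the theorem embeds $b\R$ in the fixed points of $\bH$. If it does not, then $\|v\|^2 \le C\sum_{g \in S}\|gv - v\|^2$ for some $C$ and some finite $S \subseteq G$. So $\pi$ does not dominate the trivial representation. Moreover $\cH = \sum_{g \in S}(g^{-1} - 1)\cH$ by Douglas' lemma, so every fixed point is zero.

\subsection{Proof of Theorem~\ref{thm:weak}}
If $\pi$ weakly contains $\pi'$, apply \S\ref{sec:main} to the field generated by the given countable set of scalars. If it does not, then by density there is $a \in \Q G$ with $\|\pi(a)\| < \|\pi'(a)\|$. Put $t = \|\pi'(a)\|^2$. Then $t - a^*a$ is bounded below on $\cH$ but not on $\cH'$. So $\pi$ does not dominate $\pi'$ over $\Q(t)$, and by \S\ref{sec:main} no embedding commutes with dilation by $t$.

It remains to construct the example. Let $r_k = 2^{-k^2}$ for $k \ge 1$, so that $r_{k+1} \le r_k/8$. For each binary word $w$ of length $k$ that ends in $1$, place an atom of mass $r_{k+1}^2$ at
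\[
 s_w = \sum_{j \le k} w_jr_j - r_{k+1} \in (0,2/3).
\]
Let $\nu$ be the resulting finite measure, and let $\nu_n$ be the part coming from words of length at most $n$.

Let $\ep$ be a binary sequence with infinitely many ones, and put $t_\ep = \sum_j \ep_jr_j$. If $w$ is a prefix of $\ep$ then $r_{k+1} \le t_\ep - s_w \le 3r_{k+1}$. Otherwise, the first differing digit shows that $|t_\ep - s_w| \ge r_k/2$. Since $\sum_k 2^{k-1}\cdot 4r_{k+1}^2/r_k^2 < 1$, we obtain
\begin{equation}\label{eq:integrals}
 \int \frac{d\nu(s)}{(s - t_\ep)^2} = \infty, \qquad
 \int \frac{d\nu_n(s)}{(s - t_\ep)^2} \le 1 + \ep_1 + \dots + \ep_n.
\end{equation}

For $\mu = \nu$ or $\mu=\nu_n$, let $F_2 = \lan g,h\ran$ act on the complex space $L^2(\mu)$ as follows. The generator $g$ multiplies by $s + i\sqrt{1-s^2}$. The generator $h$ is the identity on the constants and minus the identity on their orthogonal complement. Then $d = (g + g^{-1})/2$ acts as multiplication by $s$, and $p = (2 + h + h^{-1})/4$ as the projection onto the constants. Let
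\[
 \cH' = L^2(\nu), \qquad \cH = \bigoplus_n L^2(\nu_n).
\]
The function $1$ is cyclic in the unitary representation $L^2(\nu)$. Its matrix coefficient is the pointwise limit of those of $1 \in L^2(\nu_n)$, so $\pi$ weakly contains $\pi'$. A bounded real linear operator that commutes with $\pi'$ commutes with $(g - d)(1 - d^2)^{-1/2} = i$. It also preserves the constants, and so it is a complex scalar. Hence $\pi'$ is irreducible.

Let $\iota \colon \bH' \to \bH$ be $\R G$-linear. We show that it kills the nonzero character $\varphi'(v) = \operatorname{Re}\lan v,1\ran + \Z$. For $\ep$ as above, \eqref{eq:integrals} gives $p\cH' \cap (d - t_\ep)\cH' = 0$. So some $\psi' \in \bH'$ agrees with $\varphi'$ on the first subspace and vanishes on the second. Then $p\psi' = \varphi'$ and $(d - t_\ep)\psi' = 0$. Applying $\iota$, we find that
\[
 [\iota\varphi'](v) = [\iota\psi'](pv) = 0 \quad\text{whenever } pv \in (d - t_\ep)\cH.
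\]
Now let $v \in \cH$ be arbitrary. Then $pv$ is a sequence of constants $c_n$ with $\sum|c_n|^2 < \infty$. If the ones of $\ep$ are sufficiently sparse, then $\sum |c_n|^2(1 + \ep_1 + \dots + \ep_n) < \infty$, and so $pv \in (d - t_\ep)\cH$ by \eqref{eq:integrals}. Hence $\iota\varphi' = 0$. \qed

\subsection{Proof of Theorem~\ref{thm:closed}}
(1) Domination is necessary by Theorem~\ref{thm:main}. If it holds, take the surjection of Claim~\ref{clm:generic}. By Zorn's lemma it has a maximal admissible extension, and by Lemma~\ref{lem:extend} this extension is defined on all of $\cH$. It is an equivariant additive surjection $\cH \to \cH'$.

\medskip
(2) An equivariant additive surjection $T \colon \cH \to \cH'$ is linear and bounded by Proposition~\ref{prop:rigid}, and the polar decomposition of $T^*$ embeds $\pi'$ in $\pi$. For the converse, use the orthogonal projection.

\medskip
(3) Let $\pi$ be irreducible and let $S = \pi(\Q G)$. The group algebra of a virtually polycyclic group is left and right Noetherian, and so $S$ is too. It has no nonzero nilpotent ideal, being an algebra of operators closed under adjoints. By Goldie's theorem its regular elements (the non-zero-divisors) satisfy the left and right Ore conditions, and the ring of fractions $Q$ is semisimple Artinian. See \cite[Chapters 1 and 2]{MR} for these facts. By the Ore condition,
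\[
 \tau = \{v \in \cH : cv = 0 \text{ for some regular } c \in S\}
\]
is an $S$-submodule.

Suppose $\tau \ne 0$. Then $\tau$ is dense, by irreducibility. Given regular $c_1,\dots,c_n$, their product is nonzero, so there is $v \in \tau$ with $c_n \cdots c_1v \ne 0$. This vector lies in $\tau$, and so it is killed by some regular $c_{n+1}$. Continuing in this way shows that $\pi$ is rigid.

Suppose $\tau = 0$. Then regular elements are injective on $\cH$. They also have dense range, since their adjoints are regular. For a formula $\theta = (A,B)$, the set $\theta(S)$ is a right submodule of $S^n$. We claim that
\begin{equation}\label{eq:span}
 \overline{\theta(\cH)} = \overline{\operatorname{span}}\,\{sv : s \in \theta(S),\ v \in \cH\}.
\end{equation}
Regard $N = (A \;\; {-B})$ as a matrix over $S$, with $r = n+l$ columns. Let $M$ be a matrix whose columns generate the right module $\{y \in S^r : Ny = 0\}$, and put $\Delta = N^*N + MM^*$. If $y \in S^r$ and $\Delta y = 0$, then $Ny = 0$ and $M^*y = 0$. So $y = Mz$ for some $z$, whence $y^*y = z^*M^*y = 0$ and $y = 0$. Thus $\Delta$ is injective on $S^r$, and hence on $Q^r$. It is therefore invertible over $Q$. Clearing denominators gives $\Delta'\Delta = cI$, with $\Delta'$ a matrix over $S$ and $c$ regular. So $\Delta$ is injective on $\cH^r$. That is, $\ker N \cap \ker M^* = 0$ in $\cH^r$, and so the range of $M$ is dense in $\ker N = Z_\theta$. Projecting to $\cH^n$ gives the inclusion $\subseteq$ in \eqref{eq:span}. The other inclusion is clear.

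Now let $\theta_j(\cH)$ be decreasing. Replacing $\theta_j$ by the conjunction of $\theta_1,\dots,\theta_j$, we may assume that $\theta_j(S)$ decreases too. As $Q^n$ has finite length, $\theta_j(S)Q = \theta_{j+1}(S)Q$ for all large $j$. For such $j$ and $s \in \theta_j(S)$, there is a regular $c$ with $sc \in \theta_{j+1}(S)$, and $sc\cH$ is dense in $s\cH$. By \eqref{eq:span} the closures of the $\theta_j(\cH)$ stabilize. So $\pi$ is tame. \qed

\subsection{Proof of Theorem~\ref{thm:groups}}

\begin{lemma}\label{lem:characters}
Let $G$ be as in Theorem~\ref{thm:groups}, and not virtually abelian. Then there are $a,t \in G$, a subgroup $L$ containing all $a_n = t^nat^{-n}$, and uncountably many unitary characters $\chi$ of $L$ such that $\chi(a_0) = 1$ and $\chi(a_n) \ne 1$ for all $n < 0$.
\end{lemma}

\begin{proof}
The conclusion passes to $G$ from any quotient of a subgroup, so we may pass to such groups freely. We first arrange that the $a_n$ commute and are pairwise distinct.

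If $G$ contains $F_2$, use the quotient $\Z \wr \Z$ of $F_2$. Otherwise pass to a solvable subgroup of finite index, and then to the first quotient by a term of its derived series that is not virtually abelian. Passing once more to finite index, we may assume that $G$ has an abelian normal subgroup $N$ with $G/N$ abelian. If some $a \in N$ has an infinite orbit under some $t \in G$, we have the required pair. If not, each element of $N$ has a finite conjugacy class, because $G/N$ is finitely generated and abelian. As $N$ is the normal closure of a finite set, its centralizer $G_0$ has finite index. The group $G_0$ is finitely generated, two-step nilpotent and not virtually abelian. So some commutator $z = tat^{-1}a^{-1}$ in $G_0$ has infinite order, and the elements $a_n = z^na$ are as required.

Let $L$ be the abelian group generated by the $a_n$, written additively. It is a cyclic $\Z[t^{\pm1}]$-module.

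Suppose that $c = a_m - a_0$ has finite order for some $m \ne 0$. The submodule generated by $c$ is infinite, since it contains all $a_{jm} - a_0$. Replacing $a$ by $c$, we may assume that $L$ is infinite of finite exponent. Then $L/pL$ is infinite for some prime $p$, and so is isomorphic to $\mathbb{F}_p[t^{\pm1}]$. The images of the $a_n$ form a basis of it, and the conclusion follows.

Otherwise the $a_n$ remain distinct modulo torsion, and we may assume that $L$ is torsion-free. We cannot have both $a_m = pa_0$ and $a_{-n} = qa_0$ with $m,n > 0$ and $p,q \in \Z$, since this gives $p^nq^m = 1$ and hence $a_{2m} = a_0$. Replacing $t$ by $t^{-1}$ if needed, we get $a_n \notin \Z a_0$ for all $n < 0$. It now suffices to find uncountably many injective characters of $L/\Z a_0$. This group is infinite, as otherwise $L \cong \Z$ and $a_2 = a_0$. Writing $L \otimes \Q = \Q a_0 \oplus V$, we embed it in $\Q/\Z \oplus V$. If $V \ne 0$, use the uncountably many embeddings of $V$ in the second summand of $\T \cong \Q/\Z \oplus \R$. If $V = 0$, use the fact that an infinite subgroup of $\Q/\Z$ has uncountably many automorphisms.
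\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
If $G$ is virtually abelian, its irreducible representations are finite dimensional, and (1) follows from Claim~\ref{clm:weak} and Theorem~\ref{thm:closed}(1).

Otherwise, let $\pi$ weakly contain every representation of $G$; take the sum of the cyclic representations attached to a countable dense set of positive definite functions. The complexification of $\pi$ is separable, so only countably many characters of $L$ have an eigenvector in it. Choose $\chi$ from Lemma~\ref{lem:characters} that has none.

The positive definite functions on $G$ that extend $\chi$ form a closed face of the compact convex set of normalized positive definite functions. This face contains the extension by zero. An extreme point of it gives a unitary representation $\rho$, irreducible over $\mathbb{C}$, with a $\chi$-eigenvector $u$. Since
\[
 a_it^ju = \chi(a_{i-j})\,t^ju,
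\]
the vector $t^ju$ is killed by $(a_j - 1)\cdots(a_1 - 1)$ but not by $(a_{j-1} - 1)\cdots(a_1 - 1)$.

As an orthogonal representation, $\rho$ consists of one or two copies of an irreducible representation $\pi'$, which is therefore rigid. The complexification of $\pi'$ contains $\rho$, so $\pi$ does not contain $\pi'$. By Theorem~\ref{thm:closed}(2) there is no continuous embedding $\bH' \to \bH$.
\end{proof}

\section{Additive Conjugacy of Tame and of Irreducible Representations}\label{sec:classification}

Say that $\pi$ and $\pi'$ have the same \emph{type} if, for all formulas $\theta,\eta$ in one variable,
\[
 \theta(\cH) \subseteq \eta(\cH) \quad\Longleftrightarrow\quad \theta(\cH') \subseteq \eta(\cH').
\]
The type is thus a countable list of inclusions between operator ranges.

\begin{theorem}\label{thm:classification}
Two tame representations are additive conjugates if and only if they have the same type.
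\end{theorem}

\begin{proof}
An additive conjugacy preserves definable subspaces, so the condition is necessary. For the converse we use the back-and-forth argument familiar from the uniqueness of saturated models.

Call a bijection $f$ between subsets of $\cH$ and $\cH'$ \emph{good} if $f$ and $f^{-1}$ are admissible. The empty map is good, and so is any increasing union of good maps. Let $\cont$ denote the cardinality of the continuum. We show that a good map $f$ whose domain $X$ has size less than $\cont$ extends to any given $v \notin X$. By symmetry, a transfinite induction of length $\cont$ then gives a good bijection $\cH \to \cH'$, which is an additive conjugacy.

By Lemma~\ref{lem:extend}, the admissible images of $v$ form a coset
\[
 w_0 + E = \bigcap_n C_{\theta_n,x_n},
\]
where the intersection is decreasing, $(v,x_n) \in \theta_n(\cH)$, and $E = \bigcap_n \theta_n^0(\cH')$. We need a point of this coset that avoids $C_{\eta,x}$ whenever $(v,x) \notin \eta(\cH)$. There are fewer than $\cont$ such pairs $(\eta,x)$.

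Consider first a pair with $\eta^0(\cH') \supseteq E$. By Lemma~\ref{lem:ML}(2) we have $\eta^0(\cH') \supseteq \theta_n^0(\cH')$ for some $n$. The types agree, so $\eta^0(\cH) \supseteq \theta_n^0(\cH)$. Suppose $C_{\eta,x}$ meets $C_{\theta_n,x_n}$. Since $f^{-1}$ is admissible, there is $u \in \cH$ with $(u,x) \in \eta(\cH)$ and $(u,x_n) \in \theta_n(\cH)$. Then $v - u \in \theta_n^0(\cH) \subseteq \eta^0(\cH)$, so $(v,x) \in \eta(\cH)$, a contradiction. Hence $C_{\eta,x}$ is disjoint from $w_0 + E$.

If any pairs remain, then $E$ is a nonzero separable Fr\'echet space. For each definable subspace $D \not\supseteq E$, the set $\{(y,y') \in E^2 : y - y' \in D\}$ is a proper $F_\sigma$ subspace of $E^2$. Mycielski's theorem gives a Cantor set $Y \subseteq E$ whose points are pairwise incongruent modulo every such $D$. Each remaining $C_{\eta,x}$ contains at most one point of $w_0 + Y$, and so some point of $w_0 + Y$ avoids them all.
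\end{proof}

\begin{corollary}
Two irreducible representations of a virtually polycyclic group are additive conjugates if and only if they are conjugate, or are both tame and of the same type.
\end{corollary}

\begin{proof}
Let $\pi$ and $\pi'$ be additive conjugates. By Theorem~\ref{thm:closed}(3), $\pi'$ is rigid or tame. In the first case they are conjugate, by Proposition~\ref{prop:rigid} and polar decomposition. In the second, $\pi$ is tame by Lemma~\ref{lem:ML}. The rest is Theorem~\ref{thm:classification}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:free}]
Let $\lambda$ be the regular representation on the complex space $\cH = \ell^2(F_2)$. By a theorem of Linnell \cite{Linnell}, the kernel of any matrix over $\mathbb{C}F_2$ has integer von Neumann dimension. For $\theta = (A,B)$, the closure of $\theta(\cH)$ therefore has the integer dimension $\dim Z_\theta - \dim\ker B$. As the dimension is faithful, $\lambda$ is tame. Since $\lambda$ is two copies of the real regular representation, the latter is also tame, and of the same type.

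Let $g$ be a generator, and for $|z| = 1$ let $\rho_z$ be induced from the character $g \mapsto z$ of $\lan g\ran$. Induction in stages gives $\lambda = \int^\oplus \rho_z\,dz$. Each $\rho_z$ is irreducible over $\mathbb{C}$, by Mackey's criterion for characters of a subgroup that is its own commensurator (see \cite{BH}). The only eigenvalue of $\rho_z(g)$ is $z$, as $\lan g\ran$ acts freely on the nontrivial cosets. So for $z \ne \pm1$ the representation $\rho_z$ differs from its complex conjugate, and is irreducible over $\R$ as well.

Each matrix $y$ over $\lambda(F_2)''$ decomposes as $\int^\oplus y_z\,dz$. If $y \ne 0$ then $y_z \ne 0$ almost everywhere. Indeed, the set where $y_z = 0$ defines a projection in the commutant that annihilates $y$, and $\lambda(F_2)''$ is a factor. Apply this to the negative part of a self-adjoint $y$. It follows that, for almost every $z$, we have $y_z \ge 0$ if and only if $y \ge 0$.

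Let $T_\theta$ be the orthogonal projection onto $Z_\theta$, followed by the coordinate projection to $\cH^n$. This is a matrix over $\lambda(F_2)''$ with range $\theta(\cH)$. Kernel and range projections are computed fiberwise, so almost every $(T_\theta)_z$ is the corresponding operator for $\rho_z$. By Douglas' lemma, $\theta(\cH) \subseteq \eta(\cH)$ if and only if $T_\theta T_\theta^* \le CT_\eta T_\eta^*$ for some integer $C$. An inclusion between the closures is an inequality between the range projections. These are countably many inequalities. Hence almost every $\rho_z$ has the same inclusions as $\lambda$, both between definable subspaces and between their closures. Such a $\rho_z$ is tame and has the type of $\lambda$, and Theorem~\ref{thm:classification} applies.
\end{proof}

\end{document}
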